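\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rees}{\mathcal R}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Uniform bounds for the depth of blow-up algebras]
{Uniform bounds for the depth of blow-up algebras and the conjectures of
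Guerrieri and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 13A30, 13C15, 13D02, 13D40}

\begin{abstract}
Let $I$ be an $\m$-primary ideal, with minimal reduction $J$, in a
$d$-dimensional Cohen--Macaulay local ring $(R,\m)$. We bound
$d-\depth\gr_I(R)$ in terms of the sequence of lengths of the modules
$(I^{p+1}\cap J)/JI^p$, independently of the ring and of its dimension. We
also determine exactly which depths are compatible with given values of the
invariants of Guerrieri and Wang. It follows that Guerrieri's conjecture is
false, and so is the refinement of Wang's theorem stated by Colom\'e-Nin and
Elias. For rings containing a field we prove the inequality
$\depth\gr_I(R)\ge d-2$, for all values of these invariants, under a sharp
Serre condition.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d>0$
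with infinite residue field, $I$ is an $\m$-primary ideal, and $J$ is a
minimal reduction of $I$. We are interested in the depths of
$G=\gr_I(R)=\bigoplus_{n\ge0}I^n/I^{n+1}$ and of the Rees algebra $\rees(I)$.
When $G$ is not Cohen--Macaulay they determine each other, since then
$\depth\rees(I)=\depth G+1$, \cite{HM94}. Writing $\ell$ for length and
$e_1(I)$ for the first Hilbert coefficient, we set
$$
\Delta_p=\ell\left(\frac{I^{p+1}\cap J}{JI^p}\right),\qquad
\Delta=\sum_{p\ge1}\Delta_p,\qquad
\delta=\sum_{p\ge0}\ell\left(\frac{I^{p+1}}{JI^p}\right)-e_1(I).
$$

By the criterion of Valabrega and Valla, $\Delta=0$ if and only if $G$ is
Cohen--Macaulay, \cite{VV}. Guerrieri proposed a quantitative version.

\begin{conjecture}[Guerrieri, \cite{Gue94}]
$\depth G\ge d-\Delta$.
\end{conjecture}

\noindent
The case $\Delta=1$ is due to Guerrieri, \cite{Gue94}, and the case
$\Delta=2$ to Wang, \cite{Wan00}. Guerrieri and Rossi settled the case
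$\Delta=\Delta_1=3$ with $R/I$ Gorenstein, \cite{GR}; see the account in
\cite{JN}.

Huckaba and Marley showed that $\delta\ge0$, with equality if and only if
$\depth G\ge d-1$, \cite{Huc}, \cite{HM97}. This led to a stronger conjecture.

\begin{conjecture}[Wang, \cite{Wan00}]
$\depth G\ge d-1-\delta$.
\end{conjecture}

\noindent
This holds for $\delta=1$, \cite{Wan00}, \cite{Pol}. Wang later found a
counterexample in dimension six. He also showed that the conditions
$\Delta_p\le1$, $p\ge1$, do not force $\depth G\ge d-1$, which answered a
question of Guerrieri. We refer to the introduction of \cite{CE} for these two
examples.

Colom\'e-Nin and Elias wrote $\delta$ as a sum of integers $\delta_p$ with
$0\le\delta_p\le\Delta_p$, and considered $\bar\delta=\max_p\delta_p$. Their
main theorem, \cite[Theorem 3.3]{CE}, asserts that
$\depth G\ge d-1-\bar\delta$ and $\depth\rees(I)\ge d-\bar\delta$ whenever
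$\bar\delta\le1$. In particular it would give $\depth G\ge d-2$ when all
$\Delta_p\le1$, \cite[Proposition 3.5]{CE}.

These two assertions are false. Example~\ref{ex} is a counterexample of
dimension three, and Remark~\ref{gap} locates the gap in the proof. So the
theorem cannot be strengthened as it stands, and our purpose is to find what
should replace it. We first show that a bound for $d-\depth G$ which does not
depend on $d$ does exist, with no restriction on the size of the $\delta_p$ or
the $\Delta_p$. Let $q$ be the last index with $\delta_q\neq0$, or $q=0$ if
$\delta=0$, and put
$$
\omega=\sum_{p=1}^{q}p\,\Delta_p .
$$

\medskip
\noindent{\bf Theorem~\ref{uniform}.}
{\em There is a non-decreasing function $B:\mathbb N\to\mathbb N$, with
$B(0)=1$, such that $\depth G\ge d-B(\omega)$ for all $R$, $I$ and $J$.}
\medskip

\noindent
The ring need not contain a field. The proof uses the solution of Stillman's
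conjecture by Ananyan and Hochster, \cite{AH}. Conversely, Stillman's
conjecture is a special case of the theorem, Remark~\ref{optimal}.

Our second result gives the inequality claimed in \cite{CE} for arbitrarily
large $\delta$. For $s=0$ the Serre condition is empty and the statement is
Wang's theorem.

\medskip
\noindent{\bf Theorem~\ref{serre}.}
{\em Assume that $R$ contains a field and that $G$ satisfies Serre's condition
$(S_s)$, $s\ge0$. If $\delta\le s+1$ then $\depth G\ge d-2$. For every $s$
this fails for $\delta=s+2$.}
\medskip

Finally, we find all the relations between $\Delta$, $\delta$, the dimension
and the depth.

\medskip
\noindent{\bf Theorem~\ref{class}.}
{\em Let $d\ge1$. Non-negative integers $\Delta$, $\delta$, $g$ are attained
in dimension $d$, with $g=\depth G$, if and only if one of the following
holds:
\begin{enumerate}
\item[(a)] $\Delta=\delta=0$ and $g=d$;
\item[(b)] $\Delta>\delta=0$ and $g=d-1$;
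\item[(c)] $\Delta>\delta=1$ and $g=d-2$;
\item[(d)] $\Delta>\delta\ge2$ and $g\le d-2$.
\end{enumerate}
All these values are attained with $I=\m$ and $\Delta_p\le1$ for every $p$.}
\medskip

\noindent
Hence Guerrieri's conjecture fails for every $\Delta\ge3$ and Wang's for every
$\delta\ge2$, even for maximal ideals. The hypothesis $\bar\delta\le1$ adds no
restriction at all. In fact no sequence $\{\delta_p\}$ with sum at least two
gives a positive lower bound for the depth, Theorem~\ref{profile}. Our examples
are not reduced, and we do not address these questions for regular rings.

Section one fixes notation and states the two outside results on syzygies that
we need. In section two we attach some graded modules to $I$ and $J$. When $R$
contains a field, they translate the problem, in both directions, into one on
submodules of free modules over a polynomial ring, Theorem~\ref{model}. The
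lower bounds are proved in section three and the classification in section
four.

\section{Preliminaries}

Let $J=(a_1,\dots,a_d)$, $D=R[T_1,\dots,T_d]$ and $S=k[T_1,\dots,T_d]$, with
$\deg T_i=1$. A power of an ideal with exponent $\le0$ is the whole ring. On
all the direct sums of subquotients of $R$ considered below, $T_i$ acts as
multiplication by $a_i$ and raises the degree by one.

Let $\mathcal C$ be the category of finitely generated graded $D$-modules that
vanish in negative degrees and are killed by a power of $\m$, with maps of
degree zero. For $M\in\mathcal C$ let $e(M)$ be the coefficient of
$n^{d-1}/(d-1)!$ in the Hilbert polynomial of $M$. It is a non-negative
integer, additive on exact sequences. If $M$ has a finite filtration with
factors of the form $S(-a)$, then $e(M')>0$ for every non-zero graded submodule
$M'$ of $M$. This applies to $V[T]=V\otimes_RD$ for any $R$-module $V$ of
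finite length.

We recall the integers $\delta_p$ of \cite[Section 2]{CE}. For $p\ge0$ define
$K_p$ by the exact sequence
$$
0\longrightarrow K_p\longrightarrow \frac{I^{p+1}}{JI^p}[T]\longrightarrow
\Sigma_p=\bigoplus_{n\ge0}\frac{J^nI^{p+1}}{J^{n+1}I^p}\longrightarrow0,
$$
and put $\delta_p=e(K_p)$ and $V_p=(I^{p+1}\cap J)/JI^p$. Since
$a_1,\dots,a_d$ is a regular sequence, a form $f\in D$ of degree $n$ with
$f(a)\in J^{n+1}$ has its coefficients in $J$. Therefore
\begin{equation}\label{qr}
J^nI^{p+1}\cap J^{n+1}=J^n(I^{p+1}\cap J),\qquad K_p\subseteq V_p[T].
\end{equation}
So $0\le\delta_p\le\Delta_p$, and $\delta_p=0$ only if $K_p=0$. Note that
$V_p=0$ for $p=0$ and for $p\ge r_J(I)$, the reduction number. Comparing
leading terms in $\ell(I^n/J^n)=\sum_{p<n}\ell((\Sigma_p)_{n-p-1})$ we get
$e_1(I)=\sum_pe(\Sigma_p)$, that is, $\delta=\sum_p\delta_p$.

For a graded $D$-module $M$, not necessarily finitely generated, $H_i(M)$
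denotes the graded Koszul homology of $T_1,\dots,T_d$ on $M$. We put
$$
h(M)=\max\big(\{0\}\cup\{i: H_i(M)\ne0\}\big).
$$
Thus $h(G)=d-\depth G$. For $M\in\mathcal C$ the modules $H_i(M)$ have finite
length, and we define
$$
c(M)=\sum_{i,j}(j+1)\,\ell(H_i(M)_j).
$$

\begin{lemma}\label{size}
Let $M\in\mathcal C$.
\begin{enumerate}
\item[(i)] In a short exact sequence in $\mathcal C$, the value of $c$ on any
term is at most the sum of its values on the other two.
\item[(ii)] $h(M)\le c(M)$ and $e(M)\le c(M)$. Moreover $M$ is generated by at
most $c(M)$ homogeneous elements, of degrees less than $c(M)$.
\item[(iii)] If $\m M=0$, then the $S$-module $M$ has a graded presentation
with at most $c(M)$ generators and at most $c(M)$ relations, of degrees less
than $c(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The long exact sequence of Koszul homology gives (i). For (ii), note that
$H_i(M)_j=0$ for $j<i$, that $H_0(M)=M/(T)M$, and that
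$e(M)\le\ell(M/(T)M)$. If $\m M=0$ then $H_i(M)=\Tor_i^S(k,M)$, which gives
(iii).
\end{proof}

Ananyan and Hochster bound the length, the ranks and the twists of the minimal
resolution of the column space of a graded matrix over $S$. Their bound depends
only on the size of the matrix and the degrees of its entries. They take $k$
algebraically closed, but graded Betti numbers do not change under field
extension. We use their result in the following form.

\begin{theorem}[{\cite[Theorem D(a)]{AH}}]\label{AH}
There is a non-decreasing function $\sigma:\mathbb N\to\mathbb N$, independent
of $k$ and $d$, with the following property. If a graded $S$-module $M$ has a
presentation with at most $n$ generators and at most $n$ relations, all of
degrees between $0$ and $n$, then $c(M)\le\sigma(n)$.
\end{theorem}

We also need the syzygy theorem of Evans and Griffith.

\begin{theorem}[\cite{EG}]\label{EG}
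Let $A$ be a regular local ring containing a field, and let $M$ be a finitely
generated $A$-module such that $\depth M_\p\ge\min\{n,\hgt\p\}$ for all primes
$\p$. If $\rank M<n$ then $M$ is free.
\end{theorem}

\section{Graded modules attached to a minimal reduction}

We start from the module $L=\bigoplus_{n\ge0}R/I^{n+1}$, which was studied by
Puthenpurakal, \cite{Put}. The projections $R/I^{n+1}\to R/I^n$ define a
$D$-linear map $u$ of degree $-1$ and an exact sequence
\begin{equation}\label{GL}
0\longrightarrow G\longrightarrow L\stackrel{u}{\longrightarrow}L
\longrightarrow0.
\end{equation}

\begin{lemma}\label{hL}
$d-\depth G=h(L)$.
\end{lemma}

\begin{proof}
If $H_{i+1}(L)=H_i(L)=0$ then $H_i(G)=0$, by \eqref{GL}. Conversely, every
element of $H_i(L)$ is killed by a power of $u$. So if $H_i(L)\ne0$, then $u$
has a non-zero kernel on $H_i(L)$. This kernel is the image of $H_i(G)$, hence
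$H_i(G)\neq0$.
\end{proof}

We approximate $L$ by finitely generated modules, using the ideals $J^nI^p$ as
in Vaz Pinto's filtration of the Sally module, \cite{Vaz}. For $p\ge0$ define
$Y_p\in\mathcal C$ by
$$
(Y_p)_n=\frac{R}{I^{n+1}}\quad(0\le n<p),\qquad
(Y_p)_n=\frac{J^{n+1-p}}{J^{n+1-p}I^p}\quad(n\ge p).
$$
Thus $Y_0=0$ and $Y_1\cong(R/I)[T]$. The inclusions of the numerators induce
$D$-linear maps $Y_p\to Y_{p+1}$, and $L=\varinjlim Y_p$.

\begin{proposition}\label{five}
For every $p\ge0$ there is an exact sequence in $\mathcal C$
$$
0\to K_p(-p)\to V_p[T](-p)\stackrel{\psi_p}{\longrightarrow}Y_p\to Y_{p+1}\to
\frac{R}{J+I^{p+1}}[T](-p)\to0 .
$$
\end{proposition}

\begin{proof}
The map $Y_p\to Y_{p+1}$ is the identity in degrees less than $p$. In degree
$p+j$, $j\ge0$, it is the natural map
$$
J^{j+1}/J^{j+1}I^p\longrightarrow J^j/J^jI^{p+1}.
$$
Its cokernel is $(J^j/J^{j+1})\otimes_RR/I^{p+1}$, which is the piece of degree
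$j$ of $(R/(J+I^{p+1}))[T]$. By \eqref{qr} its kernel is
$J^j(I^{p+1}\cap J)/J^{j+1}I^p$. This is the image of $V_p[T]_j$ in
$(\Sigma_p)_j$, and the kernel of $V_p[T]\to\Sigma_p$ is $K_p$, again by
\eqref{qr}.
\end{proof}

\begin{corollary}\label{trunc}
{\rm(i)} $d-\depth G\le\max\{1,h(Y_{q+1})\}$.

\noindent{\rm(ii)} If $\Delta>0$ then $\Delta>\delta$.
\end{corollary}

\begin{proof}
(i) For $p>q$ we have $K_p=0$. Modules of the form $V[T]$ have no Koszul
homology in positive homological degree. So for $p>q$ and $i\ge2$ the map
$H_i(Y_p)\to H_i(Y_{p+1})$ is bijective. Passing to the limit,
$H_i(L)\cong H_i(Y_{q+1})$ for $i\ge2$, and Lemma~\ref{hL} applies.

(ii) Let $p$ be the least index with $V_p\ne0$. By Proposition~\ref{five},
$Y_p$ has a filtration with factors of the form $S(-a)$. The map $\psi_p$ is
injective in degree $p$, so its image is non-zero. Hence
$\Delta_p-\delta_p=e(\operatorname{im}\psi_p)>0$.
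\end{proof}

When $R$ contains a field we can say much more. Completion changes none of
$G$, $V_p$, $K_p$, so in this case we assume that $R$ is complete and fix a
coefficient field $k\subseteq R$. Then $S$ is a subring of $D$, and $G$, $L$,
$V_p[T]$ and $K_p$ are $S$-modules by restriction. We agree that the zero
module has projective dimension $0$.

\begin{definition}
A \emph{model} is a pair $N\subseteq F$, where $F$ is a graded free $S$-module
of finite rank generated in degrees $\ge0$, and $N$ is a graded submodule of
$S_+F$. Let $N^{(p)}$ be the submodule generated by the elements of $N$ of
degree at most $p$, and put
$$
\Delta_p(N)=\dim_k(N/S_+N)_p,\qquad
\delta_p(N)=\Delta_p(N)-\rank\big(N^{(p)}/N^{(p-1)}\big).
$$
We call $N\subseteq F$ a \emph{model of} $(I,J)$ if
$$
\Delta_p=\Delta_p(N),\qquad \delta_p=\delta_p(N),\qquad
\pd_{S_\p}G_\p=\pd_{S_\p}(F/N)_\p
$$
for all $p\ge0$ and all primes $\p$ of $S$.
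\end{definition}

If $\mu(N)$ denotes the minimal number of generators, a model of $(I,J)$
satisfies
\begin{equation}\label{dict}
\Delta=\mu(N),\qquad \delta=\mu(N)-\rank N,\qquad d-\depth G=\pd_SF/N .
\end{equation}

Bases adapted to the $\m$-adic filtration, as in part (i) below, were used in
dimension one by Cortadellas and Zarzuela, \cite{CZ}. The rings in part (ii)
extend examples of Goto, Nishida and Ozeki, \cite{GNO}, and of Ozeki and Rossi,
\cite{OR}, in which the role of $N$ is played by an ideal generated by
variables.

\begin{theorem}\label{model}
{\rm(i)} If $R$ contains a field, then $(I,J)$ has a model.

\noindent{\rm(ii)} Let $\epsilon\in\{0,1\}$. Every model
$N\subseteq F=S(-\epsilon)^b$ is a model of a pair $(I,J)$ in a complete
$d$-dimensional Cohen--Macaulay local $k$-algebra. If $\epsilon=1$ one can take
$I=\m$.
\end{theorem}

\begin{proof}
(i) Let $P=k[[a_1,\dots,a_d]]\subseteq R$, with maximal ideal $\n$. Since $R$
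is Cohen--Macaulay, it is a finite free $P$-module. For each $n\ge0$ choose
elements of $I^n$ whose classes form a $k$-basis of $(I^n+J)/(I^{n+1}+J)$, and
give them weight $n$. Together they form a $P$-basis $\{b_i\}$ of $R$. Let
$\nu_i$ be the weight of $b_i$, and let $E_n=\bigoplus_i\n^{n-\nu_i}b_i$. Then
\begin{equation}\label{adapted}
E_n\subseteq I^n\subseteq E_n+J\qquad\text{for all }n\ge0.
\end{equation}
This is the only property of the weighted basis that we shall use. It gives
$I^n=E_n+(I^n\cap J)$. Comparing the coefficients of each $b_i$ we also get
\begin{equation}\label{cap}
E_{n+p+1}\cap J^{n+1}=\n^{n+1}E_p\subseteq J^{n+1}I^p\qquad(n,p\ge0).
\end{equation}
Consider the graded $S$-modules
$$
N=\bigoplus_{n\ge0}I^{n+1}/E_{n+1}\ \subseteq\
\widetilde F=\bigoplus_{n\ge0}R/E_{n+1},\qquad \widetilde F/N=L .
$$
The elements $a^\alpha b_i$ with $|\alpha|\le n-\nu_i$ give a $k$-basis of
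$\widetilde F_n$. Hence $\widetilde F$ is a free $S$-module, with basis the
classes of the $b_i$ in all the degrees $j\ge\nu_i$.

We have $N_0=0$, because $J\subseteq E_1$. For $p\ge1$ and $n\ge0$, the pieces
of degree $n+p$ of $N^{(p)}$ and $N^{(p-1)}$ are the images in $R/E_{n+p+1}$ of
$J^nI^{p+1}$ and $J^{n+1}I^p$. As $I^{p+1}=E_{p+1}+(I^{p+1}\cap J)$, evaluation
at $a_1,\dots,a_d$ maps $V_p[T](-p)$ onto $N^{(p)}/N^{(p-1)}$. By \eqref{cap},
an element of $J^n(I^{p+1}\cap J)$ lies in $J^{n+1}I^p+E_{n+p+1}$ if and only
if it lies in $J^{n+1}I^p$. So there is an exact sequence
\begin{equation}\label{KN}
0\longrightarrow K_p(-p)\longrightarrow V_p[T](-p)\longrightarrow
N^{(p)}/N^{(p-1)}\longrightarrow0 .
\end{equation}
Since $(K_p)_0=0$, in degree $p$ we obtain $V_p\cong(N/S_+N)_p$. Thus
$\Delta_p=\Delta_p(N)$, and $N$ is generated by finitely many classes of
elements of $J$, in positive degrees. In particular
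$N\subseteq S_+\widetilde F$. Taking ranks in \eqref{KN} gives
$\delta_p=\delta_p(N)$.

Let $F\supseteq N$ be spanned by finitely many elements of the above basis of
$\widetilde F$. Then $L$ is the direct sum of $F/N$ and a free module. Let
$\kappa(\p)$ be the residue field of a prime $\p$ of $S$. The proof of
Lemma~\ref{hL}, with $\Tor_i^S(-,\kappa(\p))$ in place of $H_i$, shows that
$\pd_{S_\p}G_\p=\pd_{S_\p}(F/N)_\p$.

\medskip
(ii) Let $P=k[[x_1,\dots,x_d]]$, with maximal ideal $\n$, and identify $T_i$
with $x_i$. Let $z_1,\dots,z_b$ be the basis of $F$, so that
$F\subseteq Z=\bigoplus_lPz_l$. Let $f_1,\dots,f_t$ be minimal homogeneous
generators of $N$, and let $p_i=\deg f_i>\epsilon$. On the free $P$-module
$$
R=P\ \oplus\ \bigoplus_{i=1}^t\bigoplus_{j=1}^{p_i}Py_{i,j}\ \oplus\ Z
$$
define a commutative $P$-bilinear product, with unit $1\in P$, by
$$
Z^2=0,\quad y_{i,j}Z=0,\quad y_{i,j}y_{i',j'}=0\ \ (i\ne i'),\quad
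y_{i,j}y_{i,j'}=y_{i,j+j'}.
$$
Here $y_{i,p_i+1}$ stands for $f_i$, and $y_{i,j}=0$ for $j>p_i+1$. With either
bracketing, $y_{i,j}y_{i,j'}y_{i,j''}=y_{i,j+j'+j''}$, and every other product
of three basis elements different from $1$ is zero. So the product is
associative. Writing $y_i=y_{i,1}$, we have $y_i^{p_i+1}=f_i$.

The summands other than $P$ form a nilpotent ideal. Hence $R$ is a complete
local ring, and it is Cohen--Macaulay of dimension $d$ because it is finite and
free over $P$. Put $J=(x_1,\dots,x_d)R$. Put $I=J+(y_1,\dots,y_t)$ if
$\epsilon=0$, and $I=\m$ if $\epsilon=1$. As $I$ is generated by $J$ and
nilpotent elements, the parameter ideal $J$ is a minimal reduction of $I$.

Give $1$, $y_i^j$, $z_l$ the weights $0$, $j$, $\epsilon$, and form the modules
$E_n$ as in (i). The non-zero monomials in the $y_i$ and $z_l$ are the basis
elements and the $y_i^{p_i+1}$. Therefore
$$
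I^{n+1}=E_{n+1}+\sum_{i=1}^t\n^{n-p_i}f_i\qquad(n\ge0).
$$
Since $f_i\in J$, condition \eqref{adapted} holds. Now $E_{n+1}\cap Z$ consists
of the series all of whose terms have degree $>n$, where $\deg z_l=\epsilon$.
It contains the $f_i$ with $p_i>n$, and so $I^{n+1}/E_{n+1}$ is the image of
$N_n$. The classes of the $z_l$ in degree $\epsilon$ belong to the basis of
$\widetilde F$ and span a copy of $F$. Thus the construction in (i) returns the
given pair $N\subseteq F$.
\end{proof}

\begin{remark}
In any model $F$ embeds in some $S^b$, by multiplying its basis by powers of
$T_1$. Moreover $\pd F/N=\pd N+1$ if $N\ne0$. Hence the data
$(\{\Delta_p\},\{\delta_p\},d-\depth G)$ attained in rings containing a field
are exactly the data $(\{\Delta_p(N)\},\{\delta_p(N)\},\pd F/N)$ of models.
\end{remark}

\section{On lower bounds for the depth}

In the proof of Theorem~\ref{uniform} we do not assume that $R$ contains a
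field, so models are not available. We work with the modules $Y_p$, and until
the end of that proof an $S$-module means a $D$-module killed by $\m$. The
integer $c(Y_p)$ cannot be bounded in terms of the $\Delta_i$, since already
$c(Y_1)=\ell(R/I)$. We therefore use a measure that ignores free factors.

\begin{definition}
Let $Y\in\mathcal C$. Consider the finite filtrations of $Y$ by graded
submodules whose factors are $S$-modules. The \emph{cost} of such a filtration
is the sum of $c(Q)$ over the factors $Q$ that are not of the form $S(-a)$. We
denote by $w(Y)$ the least cost.
\end{definition}

Such filtrations exist, for instance $\{\m^iY\}$. By Lemma~\ref{size}(ii), and
since $h(S(-a))=0$, we have $h(Y)\le w(Y)$. If $Y'\subseteq Y$ then
$w(Y)\le w(Y')+w(Y/Y')$. Finally, $w(V[T](-a))=0$ for $V$ of finite length and
$a\ge0$.

\begin{proposition}\label{coker}
There is a non-decreasing function $\Psi:\mathbb N\to\mathbb N$, independent of
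$R$ and $d$, with $\Psi(n)\ge n$ and with the following property. If
$f:M\to Y$ is a map in $\mathcal C$ with $c(M)\le n$ and $w(Y)\le n$, then
$w(\coker f)\le\Psi(n)$.
\end{proposition}

\begin{proof}
With $\sigma$ as in Theorem~\ref{AH}, put
$$
n_0=n,\qquad n_{j+1}=2n_j+\sigma(2n_j),\qquad \Psi(n)=n_{2n}.
$$
Take a filtration $0=Y^0\subset\dots\subset Y^t=Y$ of cost at most $n$, with
non-zero factors $Q^i=Y^i/Y^{i-1}$. Let $M^i=f^{-1}(Y^i)$, so that $M^t=M$.
Then $f$ induces exact sequences
\begin{equation}\label{four}
0\longrightarrow M^{i-1}\longrightarrow M^i\stackrel{f_i}{\longrightarrow}Q^i
\longrightarrow C^i\longrightarrow0,
\end{equation}
where $C^i=Y^i/(Y^{i-1}+(Y^i\cap f(M)))$. The $S$-modules $C^i$ are the factors
of the filtration of $\coker f$ by the images of the $Y^i$.

Call $i$ \emph{inactive} if $Q^i$ is of the form $S(-a)$ and $f_i=0$, and
\emph{active} otherwise. For inactive $i$ we have $M^{i-1}=M^i$, and $C^i=Q^i$
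costs nothing.

There are at most $2n$ active indices. Indeed, at most $n$ factors are not of
the form $S(-a)$, because each of them costs at least $1$. If $Q^i\cong S(-a)$
and $f_i\ne0$, then $e(M^i/M^{i-1})\ge1$, and this happens at most $e(M)\le n$
times.

Let $i_0>i_1>\cdots$ be the active indices. We prove by induction on $j$ that
$$
c(M^{i_j})\le n_j\qquad\text{and}\qquad c(C^{i_j})\le\sigma(2n_j).
$$
The first inequality holds for $j=0$, since $M^{i_0}=M$. Assume that it holds
for $j$, and write $i=i_j$. Then $M^i$ is generated by at most $n_j$ elements
of degrees less than $n_j$.

We claim that $c(Q^i)\le n_j$. If $Q^i$ is not of the form $S(-a)$, then
$c(Q^i)\le n\le n_j$. If $Q^i\cong S(-a)$, one of the generators of $M^i$ has
non-zero image in it, so $a<n_j$ and $c(Q^i)=a+1\le n_j$.

Take a presentation of $Q^i$ as in Lemma~\ref{size}(iii), and add the images of
the generators of $M^i$ as relations. This presents $C^i$ with at most $2n_j$
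generators and at most $2n_j$ relations, of degrees between $0$ and $n_j$. By
Theorem~\ref{AH}, $c(C^i)\le\sigma(2n_j)$. Applying Lemma~\ref{size}(i) twice
to \eqref{four}, we get
$$
c(M^{i-1})\le c(M^i)+c(Q^i)+c(C^i)\le n_{j+1}.
$$
If there is a further active index then $M^{i_{j+1}}=M^{i-1}$, which completes
the induction. We conclude that
$w(\coker f)\le\sum_{j<2n}\sigma(2n_j)\le n_{2n}$.
\end{proof}

\begin{theorem}\label{uniform}
There is a non-decreasing function $B:\mathbb N\to\mathbb N$, with $B(0)=1$,
such that for all $R$, $I$ and $J$
$$
\depth G\ge d-B(\omega).
$$
If $G$ is not Cohen--Macaulay, then also $\depth\rees(I)\ge d+1-B(\omega)$.
\end{theorem}

\begin{proof}
Let $\Psi^j$ be the $j$-th iterate of $\Psi$. Put $B(0)=1$ and
$B(n)=\Psi^n(2n)$ for $n\ge1$. If $q=0$, the first inequality follows from
Corollary~\ref{trunc}(i), because $h(Y_1)=0$.

Let $q\ge1$. Since $\Delta_q\ge\delta_q\ge1$, we have $q\le\omega$. For
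$1\le p\le q$,
$$
c(V_p[T](-p))=(p+1)\Delta_p\le2\omega,
$$
and Proposition~\ref{five} gives $w(Y_{p+1})\le w(\coker\psi_p)$. Starting from
$w(Y_1)=0$, Proposition~\ref{coker} yields inductively
$w(Y_{p+1})\le\Psi^p(2\omega)$ for $p\le q$. Hence
$$
h(Y_{q+1})\le w(Y_{q+1})\le B(\omega),
$$
and Corollary~\ref{trunc}(i) gives the first inequality. The second follows
from $\depth\rees(I)=\depth G+1$, \cite{HM94}.
\end{proof}

Since $\Delta_p=0$ for $p\ge r_J(I)$, we obtain a substitute for
\cite[Proposition 3.5]{CE}. By Theorem~\ref{class}, the dependence on the
reduction number cannot be removed, even for $n=1$.

\begin{corollary}
If $\Delta_p\le n$ for all $p$, and $r=r_J(I)$, then
$\depth G\ge d-B\big(n\binom r2\big)$.
\end{corollary}

Polini's proof of Wang's theorem rests on the freeness of reflexive modules of
rank one over $S$, \cite{Pol}. Models allow us to use the syzygy theorem in its
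place.

\begin{theorem}\label{serre}
Assume that $R$ contains a field and that $G$ satisfies $(S_s)$, $s\ge0$. If
$\delta\le s+1$ then $\depth G\ge d-2$. For every $s$ this fails for
$\delta=s+2$.
\end{theorem}

\begin{proof}
The ring $G$ is a finite extension of $S$. It is equidimensional, because $R$
is equidimensional and universally catenary. So every prime $\mathfrak q$ of
$G$ over a prime $\p$ of $S$ has height $d-\dim G/\mathfrak q=\hgt\p$. The
depth of $G_\p$ over $S_\p$ is the least depth of these $G_{\mathfrak q}$. By
the Auslander--Buchsbaum formula, $(S_s)$ is therefore equivalent to
\begin{equation}\label{Ss}
\pd_{S_\p}G_\p\le\max\{0,\hgt\p-s\}\qquad\text{for all }\p .
\end{equation}

Let $N\subseteq F$ be a model of $(I,J)$, and let $\Omega$ be the kernel of a
minimal graded free cover of $N$. By \eqref{dict},
$\rank\Omega=\delta<s+2$. Since $\Omega$ is a second syzygy of $F/N$,
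\eqref{Ss} gives $\depth\Omega_\p\ge\min\{s+2,\hgt\p\}$ for all $\p$. By
Theorem~\ref{EG}, applied after localizing at $S_+$, the graded module $\Omega$
is free. Hence $d-\depth G=\pd F/N\le2$.

For the last assertion take $d=s+3$. Let $F=\bigwedge^sS^d$, generated in
degree zero, and let $N$ be the image of the Koszul differential
$\bigwedge^{s+1}S^d\to F$. Then $\pd F/N=3$, and $(F/N)_\p$ is free for
$\p\ne S_+$. The kernel of this differential is isomorphic to the cokernel of
$\bigwedge^dS^d\to\bigwedge^{d-1}S^d$, which has rank $d-1=s+2$. The pair given
by Theorem~\ref{model}(ii) thus satisfies \eqref{Ss}, and it has $\delta=s+2$
and $\depth G=d-3$.
\end{proof}

For rings containing a field, models also remove the Gorenstein hypothesis from
the result of Guerrieri and Rossi, and weaken the condition $\Delta_1=3$.

\begin{proposition}
Assume that $R$ contains a field. If $\Delta=3$ and $I^2\cap J\ne JI$, then
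$\depth G\ge d-3$.
\end{proposition}

\begin{proof}
If $\delta\le1$, apply Theorem~\ref{serre} with $s=0$. Otherwise a model
$N\subseteq F$ of $(I,J)$ has $\rank N=1$, by \eqref{dict}. As $S$ is
factorial, $N=\fa v$ for a homogeneous $v\in F$ and a graded ideal $\fa$ with
three minimal generators. Since $N_1\ne0$ and $\deg v\ge0$, one of them is a
linear form. Modulo this form $\fa$ has two generators, so its quotient has
projective dimension at most two over a polynomial ring in $d-1$ variables.
Hence $\pd_SF/N=\pd_SS/\fa\le3$.
\end{proof}

\section{On the conjectures of Guerrieri and Wang}

We begin with a counterexample to \cite[Theorem 3.3 and Proposition 3.5]{CE}.

\begin{example}\label{ex}
Let $R$ be the quotient of $k[[x_1,x_2,x_3,y_1,y_2,y_3,z]]$ by the ideal
generated by $z^2$, the $y_iz$, the $y_iy_j$ with $i\ne j$, and
$$
y_1^3-x_1z,\qquad y_2^4-x_2^2z,\qquad y_3^5-x_3^3z .
$$
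Let $I=\m$ and $J=(x_1,x_2,x_3)$. This is the three-dimensional
Cohen--Macaulay ring of Theorem~\ref{model}(ii) for $\epsilon=1$ and
$N=(T_1,T_2^2,T_3^3)z$. So $\Delta_2=\Delta_3=\Delta_4=1$ and
$\delta_3=\delta_4=1$, and all the other $\Delta_p$ and $\delta_p$ vanish. Thus
$\bar\delta=1$, but
$$
\depth G=0<d-2,\qquad \depth\rees(I)=1<d-1.
$$
One can see a socle element of $G$ directly. The element $\xi=x_2x_3^2z$ lies
in $\m^4\setminus\m^5$ and is killed by $z$ and the $y_i$. The products
$x_1\xi=x_2x_3^2y_1^3$, $x_2\xi=x_3^2y_2^4$ and $x_3\xi=x_2y_3^5$ lie in
$\m^6$.
\end{example}

\begin{remark}\label{gap}
In the proof of \cite[Theorem 3.1]{CE}, the depth of $(I^{p+1}/JI^p)[T]$ at a
prime $\p$ of $S$ of height at least two is taken to be at least $d$. It is in
fact $\hgt\p$. At primes of height two the induction then does not pass from
the first non-zero $K_p$ to the next one. In Example~\ref{ex}, sequence
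\eqref{KN} gives $K_3\cong(T_1)$, which is free, and $K_4\cong(T_1,T_2^2)$,
which is not.
\end{remark}

By \eqref{dict}, Guerrieri's conjecture would imply $\pd S/\fa\le\mu(\fa)$ for
all graded ideals $\fa$. But ideals with three generators can have arbitrarily
large projective dimension, a phenomenon that goes back to Burch, \cite{Bur};
see also \cite{Bru}. The ideals and modules in the next two proofs are variants
of the ideals $(x^m,y^m,\sum_jv_jx^jy^{m-1-j})$ of McCullough, \cite{McC}.

\begin{theorem}\label{class}
Let $d\ge1$. Non-negative integers $\Delta$, $\delta$, $g$ are attained by a
pair $(I,J)$ in a $d$-dimensional Cohen--Macaulay local ring, with
$g=\depth G$, if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta=\delta=0$ and $g=d$;
\item[(b)] $\Delta>\delta=0$ and $g=d-1$;
\item[(c)] $\Delta>\delta=1$ and $g=d-2$;
\item[(d)] $\Delta>\delta\ge2$ and $g\le d-2$.
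\end{enumerate}
All these values are attained, over any infinite field, with $I=\m$ and
$\Delta_p\le1$ for every $p$.
\end{theorem}

\begin{proof}
Recall that $\Delta=0$ if and only if $g=d$, \cite{VV}; that $\delta=0$ if and
only if $g\ge d-1$, \cite{HM97}; and that $\delta=1$ implies $g\ge d-2$,
\cite{Wan00}. Together with Corollary~\ref{trunc}(ii), this shows that the
conditions are necessary.

For the converse we look for a model $N\subseteq S^b$, with minimal generators
of pairwise distinct degrees, such that
$$
\mu(N)=\Delta,\qquad \mu(N)-\rank N=\delta,\qquad \pd S^b/N=d-g.
$$
It then suffices to apply Theorem~\ref{model}(ii) to $N(-1)\subseteq S(-1)^b$.
In case (a) take $N=0$. In case (b) take
$N=\bigoplus_{i=1}^{\Delta}(T_1^i)\subseteq S^{\Delta}$.

In cases (c) and (d) write $d-g=m+2$, with $m\ge0$. Let
$S'=k[x,y,v_0,\dots,v_{m-1}]$ be the subring of $S$ generated by $m+2$ of the
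variables. We construct a graded ideal $\fa\subset S'$ that contains a power of
$y$, has $\delta+1$ minimal generators of distinct degrees, and satisfies
$\depth S'/\fa=0$.

If $m=0$, start with $\fa=(x,y^2)$. If $m\ge1$, then $\delta\ge2$, and we start
with
$$
\fa=(x^m,\ y^{m+1},\ f),\qquad f=\sum_{j=0}^{m-1}v_j^2x^jy^{m-j}.
$$
These generators are minimal, of degrees $m$, $m+1$, $m+2$. The monomial
$x^{m-1}y^m$ is not in $\fa$, as one sees by setting all $v_j=0$. Its class
modulo $\fa$ is killed by $x$, by $y$ and by every $v_j^2$, because
$$
x^{m-1-j}y^jf\equiv v_j^2\,x^{m-1}y^m\pmod{(x^m,y^{m+1})}.
$$
So $\depth S'/\fa=0$.

To add one generator, replace $\fa$ by $\fa'=x\fa+(y^n)$. Here $n$ is chosen
larger than the degrees of the minimal generators of $x\fa$, and such that
$y^n\in\fa$. Then $\mu(\fa')=\mu(\fa)+1$, and the degrees remain distinct.
Moreover $\fa':x=\fa$, so $S'/\fa$ embeds in $S'/\fa'$ and $\depth S'/\fa'=0$.
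Repeating this step we reach $\delta+1$ generators.

Now $\pd_SS/\fa S=m+2$. Let $N$ be the direct sum of $\fa S\subset S$ and of
$\Delta-\delta-1$ principal ideals $(x^n)\subset S$, with distinct large
exponents $n$. Each of these adds one to both $\mu(N)$ and $\rank N$, and does
not change the projective dimension.
\end{proof}

\begin{corollary}
For every $d\ge2$ there is a $d$-dimensional Cohen--Macaulay local ring, with a
minimal reduction $J$ of $I=\m$, such that $\Delta=3$, $\delta=2$,
$\bar\delta=1$ and $\depth G=0$. In particular Guerrieri's conjecture is false
in every dimension $d\ge4$.
\end{corollary}

\begin{remark}
The introduction of \cite{CE} quotes \cite{GR} as proving Wang's inequality for
$\delta=2$ and $R/I$ Gorenstein. The corollary shows that this does not hold
without further hypotheses. There is no conflict with the result of \cite{GR}
as recalled in our introduction, because $\Delta_1=0$ in these examples.
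\end{remark}

One may still ask whether some other configuration of the integers $\delta_p$
bounds the depth. None does.

\begin{theorem}\label{profile}
Let $\{n_p\}_{p\ge1}$ be non-negative integers with $2\le\sum_pn_p<\infty$, and
let $0\le g\le d-2$. Then there is a pair $(I,J)$ in a $d$-dimensional
Cohen--Macaulay local ring with $\delta_p=n_p$ for all $p\ge1$ and
$\depth G=g$. If $n_1=0$ one can take $I=\m$.
\end{theorem}

\begin{proof}
By Theorem~\ref{model}(ii) it suffices to find a model $N\subseteq S^b$ with
$\delta_p(N)=n_p$ and $\pd S^b/N=d-g$. For the last assertion one does this for
the sequence $\{n_{p+1}\}_{p\ge1}$ and shifts the degrees by one.

Write $d-g=m+2$, and name $m+2$ of the variables $x,y,v_0,\dots,v_{m-1}$. The
model $(x^p,y^p)\subset S$ has $\delta_p=1$ and $\delta_i=0$ for $i\ne p$, and
its quotient has projective dimension two. The $\delta_p$ are additive on
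direct sums of models, so this settles the case $m=0$. It also reduces the case
$m\ge1$ to sequences with $\sum n_p=2$. Let $p\le p'$ be the two indices of such
a sequence, counted with multiplicity.

Put $X=x^p$ and $Y=y^p$, and let $e_0,\dots,e_{m-1}$ be the basis of $S^m$. Let
$N$ be generated by
$$
Ye_0,\qquad Xe_j-Ye_{j+1}\ \ (0\le j\le m-2),\qquad Xe_{m-1},\qquad
\sum_{j=0}^{m-1}v_j^{p'}e_j .
$$
The first $m+1$ elements have degree $p$, are linearly independent over $k$,
and generate a submodule of rank $m$. The last has degree $p'$ and is not in
$(x,y)S^m$. Hence $\delta_i(N)=n_i$ for all $i$.

The map $e_j\mapsto X^jY^{m-1-j}$ sends $S^m$ onto $(X,Y)^{m-1}$, and its kernel
is generated by the $Xe_j-Ye_{j+1}$. So, up to a shift of degrees,
$$
S^m/N\cong\frac{(X,Y)^{m-1}}{(X^m,Y^m,f)},\qquad
f=\sum_{j=0}^{m-1}v_j^{p'}X^jY^{m-1-j}.
$$
The class of $(XY)^{m-1}$ is non-zero. It is killed by $X$, by $Y$ and by every
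$v_j^{p'}$, because $X^{m-1-j}Y^jf\equiv v_j^{p'}(XY)^{m-1}$ modulo
$(X^m,Y^m)$. Thus $S^m/N$ is extended from a module of depth zero over
$k[x,y,v_0,\dots,v_{m-1}]$, and $\pd S^m/N=m+2$.
\end{proof}

\begin{remark}\label{optimal}
These results explain the form of Theorem~\ref{uniform}. In
$\omega=\sum_{p\le q}p\Delta_p$ the weights $p$ cannot be dropped, by
Theorem~\ref{class}. The integers $\Delta_p$ cannot be replaced by the
$\delta_p$, by Theorem~\ref{profile}.

Nor can one avoid a result as strong as Stillman's conjecture. Let
$\fa\subseteq S_+$ be minimally generated by forms of degrees $p_1,\dots,p_t$.
Theorems~\ref{model}(ii) and \ref{uniform} give
$$
\pd S/\fa\le B(p_1+\dots+p_t),
$$
which is that conjecture. Finally, for every $n\ge1$ there is an ideal $\fa$
generated by three forms of degree $n^2$ with $\pd S/\fa\ge n^{n-1}$,
\cite{BMN}. So every function $B$ as in Theorem~\ref{uniform} satisfies
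$B(3n^2)\ge n^{n-1}$, and no polynomial in $\omega$ bounds $d-\depth G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial
rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020),
291--309.

\bibitem{BMN} J. Beder, J. McCullough, L. N\'u\~nez-Betancourt, A. Seceleanu,
B. Snapp and B. Stone, \emph{Ideals with larger projective dimension and
regularity}, J. Symbolic Comput. \textbf{46} (2011), 1105--1113.

\bibitem{Bru} W. Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie
Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39}
(1976), 429--439.

\bibitem{Bur} L. Burch, \emph{A note on the homology of ideals generated by
three elements in local rings}, Proc. Cambridge Philos. Soc. \textbf{64}
(1968), 949--952.

\bibitem{CE} G. Colom\'e-Nin and J. Elias, \emph{Bigraded structures and the
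depth of blow-up algebras}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{136}
(2006); arXiv:math/0405344. Statements are quoted from the version dated
November 17, 2005.

\bibitem{CZ} T. Cortadellas and S. Zarzuela, \emph{Apery and micro-invariants
of a one-dimensional Cohen--Macaulay local ring and invariants of its tangent
cone}, J. Algebra \textbf{328} (2011), 94--113.

\bibitem{EG} E. G. Evans and P. Griffith, \emph{The syzygy problem}, Ann. of
Math. (2) \textbf{114} (1981), 323--333.

\bibitem{GNO} S. Goto, K. Nishida and K. Ozeki, \emph{The structure of Sally
modules of rank one}, Math. Res. Lett. \textbf{15} (2008), 881--892.

\bibitem{Gue94} A. Guerrieri, \emph{On the depth of the associated graded ring
of an $m$-primary ideal of a Cohen--Macaulay local ring}, J. Algebra
\textbf{167} (1994), 745--757.

\bibitem{GR} A. Guerrieri and M. E. Rossi, \emph{Estimates on the depth of the
associated graded ring}, J. Algebra \textbf{211} (1999), 457--471.

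\bibitem{Huc} S. Huckaba, \emph{A $d$-dimensional extension of a lemma of
Huneke's and formulas for the Hilbert coefficients}, Proc. Amer. Math. Soc.
\textbf{124} (1996), 1393--1401.

\bibitem{HM94} S. Huckaba and T. Marley, \emph{Depth formulas for certain
graded rings associated to an ideal}, Nagoya Math. J. \textbf{133} (1994),
57--69.

\bibitem{HM97} S. Huckaba and T. Marley, \emph{Hilbert coefficients and the
depths of associated graded rings}, J. London Math. Soc. (2) \textbf{56}
(1997), 64--76.

\bibitem{JN} A. V. Jayanthan and R. Nanduri, \emph{On the lengths of quotients
of ideals and depths of fiber cones}, arXiv:0906.4649.

\bibitem{McC} J. McCullough, \emph{A family of ideals with few generators in
low degree and large projective dimension}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 2017--2023.

\bibitem{OR} K. Ozeki and M. E. Rossi, \emph{The structure of the Sally module
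of integrally closed ideals}, Nagoya Math. J. \textbf{227} (2017), 49--76.

\bibitem{Pol} C. Polini, \emph{A filtration of the Sally module and the
associated graded ring of an ideal}, Comm. Algebra \textbf{28} (2000),
1335--1341.

\bibitem{Put} T. J. Puthenpurakal, \emph{Ratliff--Rush filtration, regularity
and depth of higher associated graded modules. I}, J. Pure Appl. Algebra
\textbf{208} (2007), 159--176.

\bibitem{VV} P. Valabrega and G. Valla, \emph{Form rings and regular
sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

\bibitem{Vaz} M. Vaz Pinto, \emph{Hilbert functions and Sally modules},
J. Algebra \textbf{192} (1997), 504--523.

\bibitem{Wan00} H.-J. Wang, \emph{Hilbert coefficients and the associated
graded rings}, Proc. Amer. Math. Soc. \textbf{128} (2000), 963--973.

\end{thebibliography}

\end{document}
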